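\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\Id}{\mathrm{Id}}

\title{\Large\bf A short proof of the linearization theorem\\ for a non-smooth planar equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Chen studied pairs of planar $\mathcal C^1$ vector fields which are glued along a line and vanish at a common point of that line. Under generic conditions on the eigenvalues, and in the absence of sliding, they proved that such a system is locally $\Sigma$-equivalent to its linear part and has one of eleven phase portraits. We give a short, self-contained proof of this theorem under the same hypotheses. The main step is one explicit chart on a quadrant, which straightens the orbits of saddles, sources and sinks alike. No invariant manifold theorem or linearization theorem is used. Their criterion for local $\Sigma$-structural stability follows in a few lines.
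\end{abstract}

\section{Introduction and statement of the main results}

Let $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$ be $\mathcal C^1$ vector fields on a bounded open neighborhood $\mathcal U$ of the origin $O\in\R^2$. We write $Z=(X,Y)$ for the piecewise smooth vector field
\[
Z(x,y)=\begin{cases}X(x,y)&\text{if } y>0,\\ Y(x,y)&\text{if } y<0,\end{cases}
\]
with switching line $\Sigma=\{y=0\}$, and we give the space of such pairs the $\mathcal C^1$ topology. For the general theory of these systems see \cite{BBCK,F,GST}. Denote by $A^+$ and $A^-$ the Jacobian matrices of $X$ and $Y$ at $O$, and by $\Omega_0$ the set of those $Z$ for which
\begin{equation}\label{omega0}
X(O)=Y(O)=0,\qquad \det A^+\det A^-\neq0,\qquad X_{2x}(O)\,Y_{2x}(O)>0.
\end{equation}
The \emph{linear part} of $Z\in\Omega_0$ is $Z_L=(A^+z,A^-z)$, where $z=(x,y)^\top$.

Let $A$ be a real $2\times2$ matrix with distinct nonzero eigenvalues $\lambda_1,\lambda_2$. Its \emph{type} is $F$ if they are not real, $N_+$ if both are positive, $N_-$ if both are negative, and $S$ if they have opposite signs. Put
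\[
\tau(A)=\frac{\lambda_1+\lambda_2}{|\lambda_1-\lambda_2|},
\]
which equals ${\rm Re}\,\lambda_1/|{\rm Im}\,\lambda_1|$ for type $F$. Let $\Omega_1$ consist of those $Z\in\Omega_0$ for which neither $A^+$ nor $A^-$ has a double eigenvalue and, when both are of type $F$,
\[
\ell:=\tau(A^+)+\tau(A^-)\neq0.
\]
The number $\ell$ is familiar from the stability theory of non-smooth foci \cite{CGP,HZ}.

Li and Chen \cite[Theorem 1.1]{LC} proved an analogue of the Grobman--Hartman theorem for this class. Each $Z\in\Omega_1$ is locally $\Sigma$-equivalent to $Z_L$, that is, topologically equivalent by a homeomorphism which preserves $\Sigma$, and it has one of eleven local phase portraits. Table~\ref{forms} lists the normal forms of these portraits under the names used in \cite{LC}, in terms of the linear fields
\[
C_\tau(x,y)=(\tau x-y,\ x+\tau y),\qquad R_\tau(x,y)=(\tau x+y,\ x+\tau y).
\]

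\begin{table}[ht]
\centering
\begin{tabular}{lll|lll}
name&symbol&normal form&name&symbol&normal form\\ \hline
FF-1&$F,F$, $\ell<0$&$(C_{-1},C_{-1})$&NN-1&$N_+,N_+$&$(R_2,R_2)$\\
FF-2&$F,F$, $\ell>0$&$(C_1,C_1)$&NN-2&$N_+,N_-$&$(R_2,R_{-2})$\\
FN-1&$F,N_+$&$(C_0,R_2)$&NN-3&$N_-,N_-$&$(R_{-2},R_{-2})$\\
FN-2&$F,N_-$&$(C_0,R_{-2})$&NS-1&$N_+,S$&$(R_2,R_0)$\\
FS&$F,S$&$(C_0,R_0)$&NS-2&$N_-,S$&$(R_{-2},R_0)$\\
&&&SS&$S,S$&$(R_0,R_0)$
\end{tabular}
\caption{\small The eleven symbols and their normal forms.}\label{forms}
\end{table}

Our purpose is to give a simpler proof of that theorem. Define the \emph{symbol} of $Z\in\Omega_1$ as the unordered pair of the types of $A^+$ and $A^-$, together with the sign of $\ell$ when both types are $F$. Four types give ten unordered pairs, so there are eleven symbols, one for each entry of the table. Since $Z$ and $Z_L$ have the same symbol, the theorem of Li and Chen is contained in the following statement.

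\begin{thm}\label{main}
Two vector fields in $\Omega_1$ are locally $\Sigma$-equivalent near $O$ if and only if they have the same symbol. In particular, each $Z\in\Omega_1$ is locally $\Sigma$-equivalent near $O$ to $Z_L$, and to exactly one of the eleven vector fields in Table~{\rm\ref{forms}}.
\end{thm}

We prove Theorem~\ref{main} in Section 3. The proof in \cite{LC}, which is the only earlier one known to us, divides $\Omega_1$ into six classes. It takes the local pictures from the classical theory of nonlinear foci, nodes and saddles, cuts them along strong invariant manifolds or nullclines, and matches orbits by arc length in each region. For two foci it also quotes an expansion of the return map and a linearization theorem for maps.

Here the only distinction is between real and non-real eigenvalues. For real eigenvalues we label each orbit in a quadrant by the point where it enters, and we use $(x+y)^{\pm1}$ as a parameter along it. This gives a chart in which the orbits are vertical rays (Lemma~\ref{chart}), by the same argument for saddles and for nodes. In this chart it is immediate that every increasing homeomorphism of $\Sigma$ fixing $O$ extends to an equivalence. For non-real eigenvalues, polar coordinates give the same conclusion under one compatibility condition. From the theory of differential equations we need only existence, uniqueness and $\mathcal C^1$ dependence on initial values.

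Several ingredients are borrowed. From \cite{LC} we keep the plan of matching two half-plane equivalences along $\Sigma$, and the use of return maps for two foci. Piecewise linear normalizations appear in \cite{CZ,FPT}. The cut-off of the nonlinear terms and the construction of a conjugacy from a fundamental interval are standard \cite{H,PM}. The continuity of entry points is the basis of Wa\.zewski's method \cite[Chapter X]{H}, and Step 3 of Lemma~\ref{chart} is a planar case of the cone argument of invariant manifold theory, see e.g.\ \cite{CW,Zg}. Intersections of orbits with the axes are also used in \cite[Appendix B]{BRSZ}, to compare a particular vector field on a quadrant with the saddle $R_0$.

A vector field $Z\in\Omega_0$ is called \emph{locally $\Sigma$-structurally stable with respect to $\Omega_0$} if all members of $\Omega_0$ close enough to $Z$ are locally $\Sigma$-equivalent to $Z$ near $O$. As a consequence of Theorem~\ref{main} we also recover \cite[Theorem 1.2]{LC}.

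\begin{thm}\label{stab}
The members of $\Omega_0$ which are locally $\Sigma$-structurally stable with respect to $\Omega_0$ are exactly those of $\Omega_1$.
\end{thm}

The results of \cite{LC} on the bifurcation of limit cycles are independent of these two theorems, and we do not discuss them.

Section 2 fixes the terminology and puts the vector fields in a convenient form. Sections 3 and 4 contain the proofs of the two theorems.

\section{Preliminaries}

\subsection{Orbits and equivalences}

Let $Z\in\Omega_0$. By \eqref{omega0}, the numbers $X_2(x,0)$ and $Y_2(x,0)$ are nonzero and have the same sign for small $x\ne0$. Hence near $O$ the orbits of $Z$, in the sense of Filippov \cite{F}, are the equilibrium $O$ and the curves obtained by joining orbit arcs of $X$ in $\{y\ge0\}$ to orbit arcs of $Y$ in $\{y\le0\}$.

\begin{df}
Two such vector fields $Z$ and $\wt Z$ are \emph{locally $\Sigma$-equivalent near $O$} if there is a homeomorphism $H:U\to\wt U$ between neighborhoods of $O$ which maps $\Sigma\cap U$ onto $\Sigma\cap\wt U$ and the oriented orbits of $Z$ in $U$ onto those of $\wt Z$ in $\wt U$.
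\end{df}

Let $\HH=\{y\ge0\}$. If $D$ is a closed half-plane or quadrant, an \emph{equivalence on $D$} from $X$ to $\wt X$ is a homeomorphism of $D$ which fixes $O$ and maps the oriented orbit arcs of $X$ in $D$ onto those of $\wt X$. Let $\mathcal G$ be the group of increasing homeomorphisms of $\R$ fixing $0$. We say that an equivalence $H$ \emph{extends} $g\in\mathcal G$ if $H(x,0)=(g(x),0)$ whenever $(x,0)\in D$.

\subsection{Prepared vector fields}

Call a $\mathcal C^1$ map $f:\R^2\to\R^2$ \emph{$\varepsilon$-small} if $f(O)=0$ and $|f(z)-f(w)|\le\varepsilon|z-w|$ for all $z,w$. In particular $|f(z)|\le\varepsilon|z|$. A vector field on $\R^2$ is \emph{prepared} if, for some $\varepsilon$-small $f$, it equals
\[
C_\tau+f\quad\text{with}\quad 2\varepsilon<1,\qquad\text{or}\qquad R_\tau+f\quad\text{with}\quad 2\varepsilon<\min\{1,|\tau+1|,|\tau-1|\}.
\]
Its type is that of $C_\tau$ or $R_\tau$. The type of $R_\tau$ records the signs of its eigenvalues $\tau+1$ and $\tau-1$. The second component of a prepared field at $(x,0)$ has the sign of $x$. Thus, for a pair of prepared fields, the above description of the orbits holds in the whole plane.

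\begin{lm}\label{prep}
Let $Z\in\Omega_1$ and $\tau^\pm=\tau(A^\pm)$. Put $L^\pm=C_{\tau^\pm}$ if $A^\pm$ has type $F$, and $L^\pm=R_{\tau^\pm}$ otherwise. Then $L^\pm$ has the type of $A^\pm$, and for every $\varepsilon>0$ the field $Z$ is locally $\Sigma$-equivalent to some $(L^++f^+,L^-+f^-)$ with $\varepsilon$-small $f^\pm$.
\end{lm}

\begin{proof}
Reflecting in the $y$-axis if necessary, we may assume that $X_{2x}(O)$ and $Y_{2x}(O)$ are positive. Divide $X$ by half the distance between the eigenvalues of $A^+$, which does not change its oriented orbits. Then $A^+=\tau^+\Id+B$, where $B$ has eigenvalues $\pm i$ or $\pm1$, so that $B^2=-\Id$ or $B^2=\Id$. Let $e=(1,0)^\top$. In the basis $e,Be$ the linear part of $X$ is $L^+$. The second coordinate of $Be$ is positive, so this change of basis fixes $\Sigma$ pointwise and preserves both half-planes. Treat $Y$ in the same way. The two changes agree on $\Sigma$ and together form a homeomorphism of the plane.

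Now $X=L^++f$ with $f(O)=0$ and $Df(O)=0$. Take a smooth $\chi:\R^2\to[0,1]$ supported in the unit disc and equal to $1$ near $O$. The map $f^+(z)=\chi(z/\rho)f(z)$, extended by zero, agrees with $f$ near $O$, and
\[
\sup\|Df^+\|\le(1+\sup\|D\chi\|)\sup_{|z|\le\rho}\|Df(z)\|\le\varepsilon
\]
for small $\rho>0$. Define $f^-$ likewise.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first extend maps $g\in\mathcal G$ to equivalences on a half-plane, and then choose one $g$ which suits both half-planes. We begin with real eigenvalues, working in the punctured quadrant
\[
Q=\{x\ge0,\ y\ge0\}\setminus\{O\}.
\]

\begin{lm}\label{chart}
Let $X=R_\tau+f$ be prepared, and put $\kappa={\rm sign}(\tau+1)$ and $V(x,y)=(x+y)^\kappa$. For $p\in Q$ let
\[
I(p)=\begin{cases}
x^\kappa&\text{if the orbit of $p$ enters $Q$ at $(x,0)$},\\
-y^\kappa&\text{if the orbit of $p$ enters $Q$ at $(0,y)$},\\
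0&\text{if the whole orbit of $p$ lies in $Q$}.
\end{cases}
\]
Then
\[
\Phi=(I,\ V-|I|)
\]
is a homeomorphism from $Q$ onto $\HH\setminus\{O\}$ which maps the orbit arcs of $X$ in $Q$ onto the vertical rays, oriented upward.
\end{lm}

\begin{proof}
Since $X$ is globally Lipschitz, its flow $\phi_t$ is defined for all $t$.

\smallskip
{\it Step 1. The orbits in $Q$.} We have $\dot y\ge(1-\varepsilon)x>0$ on the positive $x$-axis and $\dot x\ge(1-\varepsilon)y>0$ on the positive $y$-axis. So no orbit leaves $Q$ in forward time. An orbit which meets $Q$ either lies entirely in its interior or meets the union of these half-axes exactly once, transversally. Thus $I$ is well defined. In $Q$ we have $|f_1+f_2|\le2\varepsilon(x+y)$, whence
\begin{equation}\label{rate}
\Big|\frac{d}{dt}\log(x+y)-(\tau+1)\Big|\le2\varepsilon .
\end{equation}
Therefore $\frac{d}{dt}\log V\ge c:=|\tau+1|-2\varepsilon>0$. Along the part of an orbit in $Q$, the function $I$ is constant and $V$ increases strictly from $|I|$ to $\infty$.

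\smallskip
{\it Step 2. $I$ is continuous.} At a point $p$ with $I(p)\neq0$ this follows from transversality and the implicit function theorem. Let $I(p)=0$ and $T>0$. For $q$ near $p$ we have $\phi_{-T}(q)\in Q$, so
\[
|I(q)|\le V(\phi_{-T}(q))\le e^{-cT}V(q).
\]
Since $T$ is arbitrary, $I(q)\to0$ as $q\to p$.

\smallskip
{\it Step 3. $\Phi$ is injective.} Let $I(p)=I(q)$ and $V(p)=V(q)$. If $I(p)\ne0$, the two points lie on one orbit, and $p=q$ by Step 1. If $I(p)=0$, both orbits lie in $Q$. By \eqref{rate}, the logarithmic derivative of $e^{-\tau t}(x+y)$ along each of them is at least $1-2\varepsilon>0$. Hence $e^{-\tau t}\phi_t(p)$ and $e^{-\tau t}\phi_t(q)$ tend to $O$ as $t\to-\infty$, and so does their difference
\[
\zeta(t)=e^{-\tau t}\big(\phi_t(p)-\phi_t(q)\big).
\]
Since $f$ is $\varepsilon$-small, $|\dot\zeta-(\zeta_2,\zeta_1)|\le\varepsilon|\zeta|$, and so
\[
\frac{d}{dt}(\zeta_1\zeta_2)\ge(1-\varepsilon)|\zeta|^2\ge0.
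\]
It follows that $\zeta_1(0)\zeta_2(0)\ge0$. But $V(p)=V(q)$ says that $\zeta_2(0)=-\zeta_1(0)$. Thus $\zeta(0)=0$, that is, $p=q$.

\smallskip
{\it Step 4. $\Phi$ is a homeomorphism.} Let $v>0$. On the segment $\{V=v\}$ we have $|I|\le v$, and $I$ takes the values $v$ and $-v$ at the endpoints. By the intermediate value theorem, $\Phi$ maps this segment onto the broken line $\{(\xi,\eta)\in\HH:|\xi|+\eta=v\}$. So $\Phi:Q\to\HH\setminus\{O\}$ is a continuous bijection. It is proper, because the sets $\{a\le V\le b\}$ with $0<a<b$ are compact, and hence it is a homeomorphism. The assertion on orbits follows from Step 1.
\end{proof}

\begin{lm}\label{real}
Let $X$ and $\wt X$ be prepared fields of the same type, different from $F$. Then every $g\in\mathcal G$ extends to an equivalence on $\HH$ from $X$ to $\wt X$.
\end{lm}

\begin{proof}
The two fields have the same $\kappa$. Let $\Phi$ and $\wt\Phi$ be their charts. Define $G\in\mathcal G$ by $G(\xi)=g(\xi^\kappa)^\kappa$ for $\xi>0$ and $G(\xi)=\xi$ for $\xi\le0$, and put
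\[
H=\wt\Phi^{-1}\circ(G\times\Id)\circ\Phi:\ Q\to Q.
\]
This homeomorphism maps oriented orbit arcs onto oriented orbit arcs. It sends $(x,0)$ to $(g(x),0)$ and fixes each $(0,y)$. In either chart, $p\to O$ means that the image of $p$ tends to $O$ if $\kappa=1$, and to infinity if $\kappa=-1$. Both kinds of convergence are preserved by $G\times\Id$ and its inverse. So, with $H(O)=O$, the map $H$ is an equivalence on the closed first quadrant.

Reflecting in the $y$-axis and reversing time turns a prepared field $R_\tau+f$ into a prepared field $R_{-\tau}+\hat f$. The two fields obtained in this way from $X$ and $\wt X$ again have a common type. Apply the construction to them and to $x\mapsto-g(-x)$, and reflect back. This gives an equivalence from $X$ to $\wt X$ on the second quadrant which extends $g$. The two equivalences are the identity on the positive $y$-axis, so they fit together.
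\end{proof}

Next let $X=C_\tau+f$ be prepared. In polar coordinates $|\dot\theta-1|\le\varepsilon$ and $|\dot r/r-\tau|\le\varepsilon$. So the orbits other than $O$ are the solution curves of a scalar $\mathcal C^1$ equation for $\log r$ as a function of $\theta$, and
\begin{equation}\label{polar}
\Big|\frac{d\log r}{d\theta}-\tau\Big|\le2\varepsilon(1+|\tau|).
\end{equation}
By this bound the solution $r(\theta,s)$ with $r(0,s)=s>0$ exists on $[0,\pi]$, every point of $\HH\setminus\{O\}$ lies on exactly one such solution, and $r(\theta,s)/s$ stays between two positive constants. Hence, in complex notation,
\[
\Psi(se^{i\theta})=r(\theta,s)e^{i\theta},\qquad\Psi(O)=O,
\]
is an equivalence on $\HH$ from $C_0$ to $X$. The \emph{transition map} of $X$, given by $P(s)=-r(\pi,s)$ and $P(0)=0$, is a decreasing homeomorphism from $[0,\infty)$ onto $(-\infty,0]$.

\begin{lm}\label{complex}
Let $X$ and $\wt X$ be prepared fields of type $F$, with transition maps $P$ and $\wt P$. If $g\in\mathcal G$ and $g\circ P=\wt P\circ g$ on $[0,\infty)$, then $g$ extends to an equivalence on $\HH$ from $X$ to $\wt X$.
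\end{lm}

\begin{proof}
The map $K(se^{i\theta})=g(s)e^{i\theta}$ is an equivalence on $\HH$ from $C_0$ to itself, so $\wt\Psi\circ K\circ\Psi^{-1}$ is one from $X$ to $\wt X$. On $\Sigma$ it sends $s\ge0$ to $g(s)$, and it sends $P(s)$ to $\wt P(g(s))=g(P(s))$.
\end{proof}

The rotation $z\mapsto-z$ interchanges the half-planes, leaves $C_\tau$ and $R_\tau$ unchanged, and preserves $\varepsilon$-smallness. So Lemmas~\ref{real} and~\ref{complex} also hold on the lower half-plane, where transition maps go from $(-\infty,0]$ to $[0,\infty)$.

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $Z=(X,Y)$ and $\wt Z=(\wt X,\wt Y)$ have the same symbol. After applying $z\mapsto-z$ to $Z$ if necessary, $X$ has the type of $\wt X$ and $Y$ has the type of $\wt Y$. By Lemma~\ref{prep} we may assume that all four fields are prepared, with $\varepsilon$ as small as we wish. It suffices to find $g\in\mathcal G$ which extends to an equivalence on each half-plane. Indeed, the two extensions then form a homeomorphism of $\R^2$ which fixes $O$, preserves $\Sigma$, and maps the oriented orbits of $Z$ onto those of $\wt Z$.

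By Lemmas~\ref{real} and~\ref{complex}, we only need
\begin{equation}\label{compat}
g\circ P^\pm=\wt P^\pm\circ g
\end{equation}
for each side of type $F$, where $P^+,P^-,\wt P^+,\wt P^-$ denote the transition maps of $X,Y,\wt X,\wt Y$.

If neither side has type $F$, take $g=\Id$. If exactly one has, we may assume that it is the upper one, and we take $g=\Id$ on $[0,\infty)$ and $g=\wt P^+\circ(P^+)^{-1}$ on $(-\infty,0]$.

If both have type $F$, consider the return maps $\Pi=P^-\circ P^+$ and $\wt\Pi=\wt P^-\circ\wt P^+$, which are increasing homeomorphisms of $[0,\infty)$. By \eqref{polar},
\[
\Big|\log\frac{\Pi(s)}{s}-\pi\ell\Big|\le2\pi\varepsilon\,(2+|\tau^+|+|\tau^-|)\qquad\text{for all }s>0,
\]
and similarly for $\wt\Pi$. Thus, for small $\varepsilon$, both $\Pi(s)-s$ and $\wt\Pi(s)-s$ have the common sign of $\ell$ and $\wt\ell$ for all $s>0$. Let $J$ be the closed interval with endpoints $1$ and $\Pi(1)$. Since $\Pi$ has no positive fixed point, the intervals $\Pi^n(J)$, $n\in\mathbb Z$, tile $(0,\infty)$. The corresponding intervals $\wt\Pi^n(\wt J)$ tile it in the same order. Let $g_0:J\to\wt J$ be the increasing affine bijection, so that $g_0(1)=1$ and $g_0(\Pi(1))=\wt\Pi(1)$, and put
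\[
g=\wt\Pi^n\circ g_0\circ\Pi^{-n}\ \text{ on }\Pi^n(J),\qquad g(0)=0,\qquad g=\wt P^+\circ g\circ(P^+)^{-1}\ \text{ on }(-\infty,0).
\]
Then $g\in\mathcal G$, and \eqref{compat} holds for the upper side by definition. It holds for the lower side because
\[
g\circ P^-\circ P^+=g\circ\Pi=\wt\Pi\circ g=\wt P^-\circ g\circ P^+ .
\]
So fields with the same symbol are locally $\Sigma$-equivalent. In particular each $Z\in\Omega_1$ is equivalent to $Z_L$ and to the entry of Table~\ref{forms} with its symbol, which is the assertion of \cite[Theorem 1.1]{LC}.

For the converse it now suffices to distinguish the entries of the table. A local $\Sigma$-equivalence between two of them fixes their only equilibrium $O$, and near $O$ it preserves or interchanges the two open half-planes. Consider the half-orbits which stay in a given open half-plane and tend to $O$. For type $F$ there are none, since $\dot\theta=1$. The eigenlines $y=\pm x$ of $R_\tau$ meet both half-planes, so such half-orbits exist for the other types: only backward ones for $N_+$, only forward ones for $N_-$, and both kinds for $S$. Hence the unordered pair of types is preserved. Finally, $O$ is attracting for FF-1 and repelling for FF-2.
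\end{proof}

\section{Proof of Theorem~\ref{stab}}

Eigenvalues depend continuously on the matrix. So all members of $\Omega_0$ near a given $Z\in\Omega_1$ belong to $\Omega_1$ and have the symbol of $Z$. By Theorem~\ref{main}, $Z$ is locally $\Sigma$-structurally stable with respect to $\Omega_0$.

Let $Z\in\Omega_0\setminus\Omega_1$. Since $\mathcal U$ is bounded, adding small linear fields to $X$ and $Y$ is a small perturbation within $\Omega_0$. By Theorem~\ref{main} it suffices to obtain in this way two members of $\Omega_1$ with different symbols, arbitrarily close to $Z$.

If both matrices have type $F$ and $\ell=0$, replace $A^+$ by $A^++\delta\,\Id$. Then $\ell$ has the sign of $\delta$. Otherwise one matrix, say $A^+$, has a double eigenvalue, which is nonzero. First perturb $A^-$, if necessary, so that its eigenvalues are distinct. Then add a small $\delta\ne0$ to the upper right entry of $A^+$. The trace is unchanged and the discriminant becomes $4\delta X_{2x}(O)$. Thus the new matrix has type $F$ for one sign of $\delta$, and type $N_+$ or $N_-$ for the other. Its value of $|\tau|$ tends to infinity as $\delta\to0$, so $\ell\neq0$ for small $\delta$ whenever $\ell$ is defined. Both perturbed fields therefore lie in $\Omega_1$, and their symbols differ.\qed

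\end{document}
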